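\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\F}{\mathscr F}
\newcommand{\ls}{\lesssim}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A characterization of generalized Besov and Triebel-Lizorkin spaces via restrictions to lines
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E35; Secondary 42B35, 42B25, 46E30, 60G42.
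\endgraf {\it Key words and phrases}. Besov space, Triebel-Lizorkin space, Fubini property, Peetre maximal function, decoupling, wavelet.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
{\bf Abstract.}
General theories of Besov and Triebel-Lizorkin spaces postulate that smoothness is measured by a lattice norm of Littlewood-Paley pieces. In this paper, that postulate is derived for rearrangement invariant spaces of positive smoothness. Consider a seminorm which depends only on the distribution of the restrictions of a function to parallel lines. It is proved that such a seminorm satisfies a triangle inequality in the direction and a Mihlin-H\"ormander type multiplier theorem if and only if it is a generalized Besov-Triebel-Lizorkin seminorm over a lattice with a decoupling property. The lattice is unique, and decoupling is equivalent to the Peetre maximal inequality. Wavelets therefore form an unconditional basis of every such space. As an application, the Fubini theorem of Strichartz, Kaljabin and Triebel is given a converse: among translation and dilation invariant spaces with the multiplier theorem, only spaces of Triebel-Lizorkin type have the Fubini property. The H\"older-Zygmund and the Sobolev-Slobodeckij spaces are characterized in the same way.
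\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}\label{s1}

The Besov and Triebel-Lizorkin spaces, together with their variants over Lorentz, Orlicz or Morrey spaces, all come from one recipe. A function $f$ is split into dyadic frequency blocks $\Delta_jf$, and the sequence $\{|\Delta_jf|\}_j$ is measured in a lattice $\cE$, such as $\ell^q(L^p)$ or $L^p(\ell^q)$ with the weights $2^{js}$.

Several general theories are built on this recipe. Hedberg and Netrusov \cite{hn} admit any lattice on which the shifts in $j$ and a maximal operator of Fefferman-Stein type are bounded. Rauhut and Ullrich \cite{ru} treat the spaces as coorbits. Liang, Sawano, Ullrich, Yang and Yuan \cite{lsuyy} dispense with the maximal inequality by replacing $\Delta_jf$ with the maximal function of Peetre \cite{p},
\[
(\Delta_j^*f)_a(x):=\sup_{y\in\R^n}\frac{|\Delta_jf(x+y)|}{(1+2^j|y|)^a}.
\]
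They give sufficient conditions under which this replacement does not change the space \cite[Section 9.1]{lsuyy}.

In all these theories the recipe itself is an assumption. None of them says whether it is complete, that is, whether a reasonable way of measuring smoothness \emph{must} be of this form. A multiplier theorem alone does not force this. It makes the decomposition $f=\sum_j\Delta_jf$ unconditional (see, for example, \cite{kw}), but it does not make the norm a function of the moduli $|\Delta_jf|$; weighted $L^r$ norms of $\widehat f$ show the difference.

The aim of this paper is to prove that the recipe is complete for rearrangement invariant spaces. We start from the older way of measuring smoothness, one direction at a time. Typical seminorms in a direction $v$ are
\[
N_v(f)=\|\partial_v^mf\|_{\cL}\qquad\text{and}\qquad
N_v(f)=\sup_{h>0}h^{-s}\|f(\cdot+hv)-f\|_{\cL},
\]
with $\cL$ rearrangement invariant. They depend only on the distribution of the restrictions of $f$ to the lines parallel to $v$. They also have a positive order $s$, in the sense that $N_{\lambda v}\ls\lambda^sN_v$ for $\lambda\in(0,2]$. We call any seminorm of this kind a \emph{line norm}. Two further properties are natural. The first is that smoothness along two directions implies smoothness along their sum and difference,
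\begin{equation}\label{tri}
N_{u\pm v}(f)\ls N_u(f)+N_v(f).
\end{equation}
The second is a one-dimensional multiplier theorem. When $s>1$, Mihlin's theorem with any number of derivatives is enough. Our main result, Theorem \ref{main}, says that a line norm has these two properties if and only if it is given by the recipe, with a lattice $\cE$ which satisfies a decoupling inequality. In that case,
\[
\sum_{i=1}^nN_{e_i}(f)\sim\|\{\Delta_jf\}_j\|_{\cE}\sim\|\{(\Delta_j^*f)_a\}_j\|_{\cE}\qquad(a>n).
\]
The hypotheses contain neither a lattice nor a maximal inequality. Both are produced by the proof.

The closest earlier results concern the \emph{Fubini property},
\begin{equation}\label{fub}
\|f\|_{Z(\R^n)}\sim\sum_{i=1}^n\Big\|\,\big\|x_i\mapsto f(x)\big\|_{Z(\R)}\Big\|_{L^p(\R^{n-1})}.
\end{equation}
Strichartz \cite{s67,s68} proved it for Bessel potential spaces, and Kaljabin \cite{k} and Triebel \cite[Theorem 4.4]{t} for $F^s_{p,q}$. Triebel also showed that $B^s_{p,q}$ has it only when $p=q$. Hovemann \cite{ho} showed that it fails in general for Triebel-Lizorkin-Morrey spaces. Lindemulder \cite{li} obtained a far-reaching version of it for spaces of Hedberg-Netrusov type; as he does, we let functions depend on an auxiliary parameter. All these works test the property on spaces already given by the recipe, and we know of no result in the converse direction. The main theorem and its proof give the following:
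\begin{itemize}
\item a translation and dilation invariant space with the multiplier theorem satisfies \eqref{fub} only if it is of Triebel-Lizorkin type (Theorem \ref{tfub});
\item for UMD spaces, the multiplier theorem need not be assumed (Corollary \ref{cumd});
\item the H\"older-Zygmund and the Sobolev-Slobodeckij spaces are singled out exactly (Corollary \ref{cexact});
\item for a rearrangement invariant lattice, the Peetre maximal function can be removed from the norm if and only if decoupling holds (Theorem \ref{tpeetre}).
\end{itemize}

The key idea is to apply \eqref{tri} to functions $\sum_\nu g_\nu(x)e^{i\eta_\nu y}$. Along the $y$-axis the variable $x$ is only a parameter, so the seminorm in this direction yields a lattice norm of $\{g_\nu\}$. Comparing with the other two directions shows that a shift of frequencies costs no more than this lattice norm. One can then push all frequencies down, where the positive order makes them negligible. This step needs a maximal inequality, which is not known in advance. We therefore work with $J$ scales, denote the decoupling constant by $D_J$, and prove that $D_J\le C\log D_J$.

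We consider only seminorms, not quasi-norms. Rearrangement invariance excludes weights depending on $x$, variable exponents and Morrey spaces. For $s\le1$ we need a stronger multiplier hypothesis than Mihlin's. It holds in all the spaces we obtain, but we do not know whether Mihlin's would suffice.

The paper is arranged as follows. Section \ref{s2} lists the assumptions and proves a translation inequality. Section \ref{s3} studies the spaces over a given lattice. Section \ref{s4} contains the main theorem, and Section \ref{s5} its applications.

We close with some notation. The letter $\Omega$ denotes a standard Borel space with a $\sigma$-finite measure $\mu$, and all functions are Borel. Auxiliary random variables are introduced by taking the product of $\Omega$ with a probability space. We write $\|g\|_*:=\|g\|_{L^1}+\|g\|_{L^\infty}$. The \emph{space} $\F^n(\Omega)$ consists of all $f(x,\omega)$ on $\R^n\times\Omega$ which are smooth in $x$ and satisfy $\|(1+|x|)^k\partial_x^\gamma f\|_*<\infty$ for all $k$ and $\gamma$, and $\F(\Omega):=\F^1(\Omega)$. When $\Omega$ is one point of mass one, $\F^n(\Omega)=\cS(\R^n)$. The \emph{spectrum} of $f$ is the support of $\widehat f(\xi,\omega):=\int e^{-ix\xi}f(x,\omega)\,dx$ in $\xi$.

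Fix $\varphi\in\cS(\R)$ such that $\widehat\varphi$ is even, nonnegative and supported in $\{1/2<|\xi|<2\}$, and $\sum_{j\in\Z}\widehat\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Then $\widehat\varphi=1$ near $\pm1$. Let
\[
\Delta_j:=\widehat\varphi(2^{-j}|D|)\quad\text{and}\quad\Delta_j^v:=\widehat\varphi(2^{-j}v\cdot D).
\]
Fix also a nonnegative $\rho\in\cS(\R)$ with compact spectrum and $\rho\ge1$ on $[0,1]$. The symbol $\chi_B$ denotes a characteristic function. A set $\Lambda\subset\Z$ is \emph{$L$-separated} if its elements differ by at least $L$. The constants in $\ls$ and $\sim$, and those denoted by $C$, never depend on $\Omega$, on the functions involved, or on the number $J$ of scales.

\section{Line norms and invariant lattices}\label{s2}

\subsection{Assumptions}

The \emph{law} of $f\in\F(\Omega)$ is the image of $\mu$ under $\omega\mapsto f(\cdot,\omega)$, restricted to $C^\infty(\R)\setminus\{0\}$. Suppose that a seminorm $N$ is given on every $\F(\Omega)$, with the following properties.
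\begin{enumerate}
\item[(N1)] $N(f)$ depends only on the law of $f$. It does not change if $f$ is replaced by a function in $\F(\Omega)$ of the form $b(\omega)f(x+h(\omega),\omega)$ with $|b|=1$. (Invariance)
\item[(N2)] $N(f)\ls\sum_{l=0}^{l_0}\|\partial_x^lf\|_*$ for some $l_0$. (Continuity)
\end{enumerate}
Let $f\in\F^n(\Omega)$ and $v\in\R^n\setminus\{0\}$. Choose an invertible matrix $A$ with $Ae_1=v$. Regard $f(A(t,x'),\omega)$ as a function of $t$ with the parameter $(x',\omega)$, endowed with the measure $|\det A|\,dx'd\mu$. Its seminorm is denoted by $N_v(f)$. By (N1), this does not depend on $A$. In particular, for $n=1$ and $\lambda>0$, $N_\lambda(f)$ is the seminorm of $f(\lambda t,\omega)$ over $(\Omega,\lambda\mu)$.

\begin{definition}
Let $s\in(0,\infty)$. We call $N$ a \emph{line norm of order $s$} if (N1), (N2) and the following condition hold.
\begin{enumerate}
\item[(N3)] $N_\lambda(f)\ls\lambda^sN(f)$ for all $\lambda\in(0,2]$ and $f\in\F(\Omega)$. (Positive order)
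\end{enumerate}
\end{definition}

No scaling identity is required here, so generalized smoothness and intersections of spaces are allowed. The two properties mentioned in Section \ref{s1} are the following, where $\alpha\in[0,\infty)$.
\begin{enumerate}
\item[(N4)] Inequality \eqref{tri} holds for all $f\in\F^2(\Omega)$ and all linearly independent $u,v\in\R^2$. (Isotropy)
\item[(M$_\alpha$)] Let $m(\xi,\omega)=\sum_j\widehat{k_j}(2^{-j}\xi,\omega)$ be a finite sum, where the $k_j(\cdot,\omega)$ lie in a bounded subset of $\cS(\R)$ and have spectrum in $\{1/8\le|\xi|\le8\}$. Then
\[
N(m(D,\omega)f)\ls N(f)\,\sup_{j,\omega}\int_\R|k_j(x,\omega)|(1+|x|)^\alpha\,dx.\qquad\text{(Multiplier theorem)}
\]
\end{enumerate}
By a linear change of variables, it suffices to check (N4) for $u=e_1$ and $v=e_2$. Condition (M$_\alpha$) becomes weaker as $\alpha$ grows. It follows from Mihlin's theorem with $\alpha$ derivatives, and from H\"ormander's theorem with Sobolev exponent $\alpha$, for multipliers depending on $\omega$.

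We record two consequences of the definition. A function $b(\omega)$ with $|b|\le1$ is the mean of two unimodular functions, so $N(bf)\le N(f)$. Let $\rho\otimes f$ denote $\rho(z)f(x,\omega)$ with the parameter $(z,\omega)\in\R\times\Omega$. Cutting the $z$-axis into unit intervals, we obtain
\begin{equation}\label{window}
N(\rho\otimes f)\sim N(f).
\end{equation}
Next, if $f$ has spectrum in $[-2^j,2^j]$ and $j\le j_0$, then
\begin{equation}\label{crude}
N(f)\le C(j_0)2^{js}\|f\|_*.
\end{equation}
For $j\ge0$ this follows from (N2) and Bernstein's inequality. The case $j<0$ reduces to $j=0$ by (N3) with $\lambda=2^j$.

We now turn to lattices. Consider sequences $g=\{g_j\}_{j\in\Z}$ in $L^1\cap L^\infty(\Omega)$ with finitely many nonzero entries, and let $(Sg)_j:=g_{j+1}$. The law of $g$ is the image of $\mu$ under $\omega\mapsto g(\omega)$, restricted to the nonzero sequences.

\begin{definition}
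An \emph{invariant lattice of order $s$} is a seminorm $\|\cdot\|=\|\cdot\|_\cE$ on these sequences, given for every $\Omega$, such that:
\begin{enumerate}
\item[(E1)] $\|g\|$ depends only on the law of $g$, and $\|g\|\le\|h\|$ if $|g_j|\le|h_j|$ for all $j$;
\item[(E2)] $\|g\|\ls\|g_0\|_*$ if $g_j=0$ for all $j\ne0$;
\item[(E3)] $\|S^kg\|\ls2^{-ks}\|g\|$ for all integers $k\ge-1$.
\end{enumerate}
For an infinite sequence, $\|g\|$ is the supremum over its finite truncations.
\end{definition}

On sequences supported in a fixed finite set, $\|\cdot\|$ is continuous with respect to $\|\cdot\|_*$. This justifies the triangle inequality for all the series and integrals below. As in \eqref{window}, we have $\|\rho\otimes g\|\sim\|g\|$.

Let $\Lambda\subset\Z$ be finite and $q\ge2$ an integer. Let $\{r_j\}_{j\in\Lambda}$ be independent variables with values in $\{0,1\}$ and $\mathbb P(r_j=0)=1/q$. A sequence $\{c_j\}_{j\in\Lambda}$ is \emph{predictable} if $c_j$ depends only on $\omega$ and $\{r_i\}_{i<j}$. Denote by $D(\Lambda,q)$ the least constant such that
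\[
\|\{c_j\}\|\le D(\Lambda,q)\|\{c_jr_j\}\|
\]
for all $\Omega$ and all predictable sequences. This constant is subadditive in $\Lambda$, because unused variables $r_i$ can be included in $\omega$. Moreover, $D(\{j\},2)\le2$. Hence
\[
D_J:=\max\Big\{2,\sup_{\#\Lambda\le J}D(\Lambda,2)\Big\}\le2J.
\]
Our last condition is a special case of the comparison of tangent sequences studied by Zinn \cite{z} and Hitczenko \cite{hi}.
\begin{enumerate}
\item[(E4)] $\sup_JD_J<\infty$. (Decoupling)
\end{enumerate}

\subsection{Translation inequalities}

In this subsection, $\cE$ is an invariant lattice and (E4) is not assumed. Suppose that the variables $\zeta_j\in\{0,1\}$ are independent of each other and of $g$, with $\mathbb P(\zeta_j=1)=1/q$. Then
\begin{equation}\label{thin}
\|g\|\le q\|\{\zeta_jg_j\}\|.
\end{equation}
Indeed, colouring the indices at random with $q$ colours writes $g$ as a sum of $q$ sequences with the law of $\{\zeta_jg_j\}$.

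\begin{lemma}\label{lcyc}
Let $\{d_j\}_{j\in\Lambda}$ be independent and uniformly distributed on a finite cyclic group, and let $m_j=m_j(\omega)$ belong to this group. If
\[
u_j=U_j(\omega,\{d_i\}_{i<j},d_j)\quad\text{and}\quad v_j=U_j(\omega,\{d_i\}_{i<j},d_j+m_j),
\]
then $\|v\|\le qD(\Lambda,q)\|u\|$. In particular, $D(\Lambda,2)\le1+qD(\Lambda,q)$.
\end{lemma}

\begin{proof}
Realize $d_j$ as $z_j+m_jr_j$, where the $z_j$ are uniform and independent of each other and of $r$. For fixed $\omega$ and $r$, the vector $d$ is uniform. Hence $r$ is independent of $v$. The sequence $c_j:=U_j(\omega,\{d_i\}_{i<j},z_j+m_j)$ is predictable when $z$ is included in $\omega$. Since $c_jr_j=u_jr_j$ and $c_j(1-r_j)=v_j(1-r_j)$, \eqref{thin} gives
\[
\|v\|\le q\|c\|\le qD(\Lambda,q)\|u\|.
\]
For the last assertion, take the group $\{0,1\}$, $m_j=1$ and $u_j=c_jd_j$ with $c$ predictable with respect to $d$.
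\end{proof}

The next lemma is a lattice version of the translation inequalities of Bourgain \cite{b} and Figiel \cite{f}, and it uses their splitting of the scales. The averaging over grids is as in \cite{hy}. The passage to functions with compact spectrum follows an idea of Frazier and Jawerth \cite[Appendix A]{fj}.

\begin{lemma}\label{ltrans}
Let $\ell>0$ and $\ell_j:=2^{-j}\ell$. Let $g$ be a sequence on $\R\times\Omega$ with at most $J$ nonzero entries. Assume that either every $g_j(\cdot,\omega)$ is constant on the intervals $\ell_j[m,m+1)$, $m\in\Z$, or every $g_j$ belongs to $\F(\Omega)$ and has spectrum in $[-1/\ell_j,1/\ell_j]$. Let $|h_j(\omega)|\le M$ and $(\tau_hg)_j(x,\omega):=g_j(x+h_j(\omega)\ell_j,\omega)$. Then, with an absolute constant $C$,
\begin{equation}\label{trans}
\|\tau_hg\|\le CD_J\log(2+M)\|g\|.
\end{equation}
\end{lemma}

\begin{proof}
We first claim that, for an arbitrary $g$ with at most $J$ nonzero entries,
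\begin{equation}\label{inf}
\|\tau_hg^\circ\|\ls D_J\log(2+M)\|g\|
\end{equation}
whenever $0\le g_j^\circ(x,\omega)\le|g_j(y,\omega)|$ for $|x-y|\le2\ell_j$.

Let $k$ be the least integer with $2^k\ge2(M+1)$. At the cost of a factor $k$, we may assume that the support $\Lambda$ of $g$ lies in one residue class modulo $k$. Fix $t\in\R$. Let $u_j$ be the step function whose value on each interval of the grid $t+\ell_j\Z$ is the essential infimum of $|g_j|$ there. With $m_j:=\lfloor h_j\rfloor$, we have
\[
g_j^\circ(x+h_j\ell_j)\le u_j(x+m_j\ell_j).
\]
Let $d_j(x):=\lfloor(x-t)/\ell_j\rfloor$ modulo $2^k$. For $j\in\Lambda$, these are disjoint blocks of binary digits of $(x-t)/\ell$. They are thus independent and uniform, if the rest of $x$ is included in the parameter. The function $u_j$ does not depend on $d_i$ for $i>j$.

Let $G_j^t$ be the set where $x$ and $x+m_j\ell_j$ lie in the same interval of the grid $t+\ell_{j-k}\Z$. On $G_j^t$, the translation by $m_j\ell_j$ only replaces $d_j$ by $d_j+m_j$. Lemma \ref{lcyc} therefore gives
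\[
\|\{\chi_{G_j^t}(\tau_hg^\circ)_j\}\|\le2D_J\|u\|\le2D_J\|g\|.
\]
Now let $t$ run over the multiples of $\ell_{\max\Lambda}$ in $[0,\ell_{\min\Lambda-k})$. For each $j$, every point belongs to $G_j^t$ for at least half of these $t$. Averaging over $t$ proves \eqref{inf}.

If the $g_j$ are step functions, let $g_j^\circ$ be the restriction of $|g_j|$ to the middle fifths of the intervals. Then $|g_j|$ is a sum of five translates of $g_j^\circ$, and \eqref{inf}, with $\ell/5$ in place of $\ell$, gives \eqref{trans}.

In the second case, choose $\sigma\in\cS(\R)$ with spectrum in $(-\pi,\pi)$ and $\widehat\sigma=1$ on $[-1,1]$. The sampling formula reads
\begin{equation}\label{samp}
g_j(x+y)=\sum_{m\in\Z}g_j(x+m\ell_j)\,\sigma(y/\ell_j-m).
\end{equation}
For $\gamma\in(0,1)$, let $g_j^\circ(x):=\min_{|y-x|\le2\gamma\ell_j}|g_j(y)|$. By \eqref{samp},
\[
|g_j(x)|\le g_j^\circ(x)+C\gamma\sum_{m\in\Z}(1+|m|)^{-2}|g_j(x+m\ell_j)|.
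\]
Let $B$ be the supremum of $\|\tau_hg\|/\log(2+\sup|h_j|)$ over all bounded $h$. It is finite, since $\|\tau_hg\|\le J\|g\|$ by (E1). By \eqref{inf}, with $\gamma\ell$ in place of $\ell$,
\[
B\le CD_J\log(2+1/\gamma)\|g\|+C\gamma B.
\]
Choosing $\gamma$ small completes the proof of Lemma \ref{ltrans}.
\end{proof}

On $\R^n\times\Omega$, we apply Lemma \ref{ltrans} in each coordinate, which raises the factor in \eqref{trans} to the power $n$. Convolutions are estimated by integrating \eqref{trans} against the kernel.

\section{Besov-Triebel-Lizorkin spaces over invariant lattices}\label{s3}

\subsection{Definition and equivalent norms}

\begin{definition}
Let $\cE$ be an invariant lattice of order $s$. For $f\in\F^n(\Omega)$, let
\[
\|f\|_{A_\cE}:=\|\{\Delta_jf\}_{j\in\Z}\|_\cE,
\]
where the underlying measure space is $\R^n\times\Omega$. For $n=1$, this seminorm is also denoted by $N^\cE(f)$. The \emph{space} $A_\cE(\R^n)$ is the completion of $\cS(\R^n)$ with respect to $\|\cdot\|_{A_\cE}$.
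\end{definition}

By (E2) and (E3), a single entry $g_j$ has seminorm at most $C2^{js}\|g_j\|_*$ if $j\le0$, and at most $C^j\|g_j\|_*$ if $j>0$. Thus $\|f\|_{A_\cE}$ is finite and $N^\cE$ satisfies (N2). It also satisfies (N1), and $N^\cE_v(f)=\|\{\Delta_j^vf\}\|$.

Let $\{\psi_Q^e\}$ be the Meyer wavelet basis of $L^2(\R^n)$, indexed by the dyadic cubes $Q$ and $e\in\{1,\dots,2^n-1\}$. Let $W_jf$ be the sum of $|Q|^{-1/2}|\langle f,\psi_Q^e\rangle|\chi_Q$ over all $e$ and all $Q$ of side length $2^{-j}$.

\begin{theorem}\label{teq}
Let $\cE$ satisfy {\rm(E4)} and let $a>n$. Then, for all $f\in\F^n(\Omega)$,
\[
\|f\|_{A_\cE}\sim\|\{(\Delta_j^*f)_a\}\|\sim\|\{W_jf\}\|\sim\sum_{i=1}^nN^\cE_{e_i}(f).
\]
Moreover, $N^\cE_v(f)\le C(v)\|f\|_{A_\cE}$ for every $v\ne0$.
\end{theorem}

\begin{proof}
By \eqref{samp} in each coordinate,
\[
(\Delta_j^*f)_a(x)\ls\sum_{m\in\Z^n}(1+|m|)^{-a}|\Delta_jf(x+2^{-j-1}m)|.
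\]
The first equivalence now follows from Lemma \ref{ltrans}.

The Meyer wavelets are Schwartz functions with spectrum in an annulus. Hence, for some constant $c$,
\[
W_jf\ls\sum_{|k|\le c}(\Delta_{j+k}^*f)_a,\qquad
|\Delta_jf|\ls\sum_{|k|\le c}\sum_{m\in\Z^n}(1+|m|)^{-a}W_{j+k}f(\cdot+2^{-j-k}m).
\]
The second equivalence follows from (E3) and the first case of Lemma \ref{ltrans}.

For $v\ne0$, we have $\Delta_j^vf=\sum_{k\ge-c(v)}\Delta_j^v\Delta_{j+k}f$, and $\Delta_j^vg=\int\varphi(t)g(\cdot-2^{-j}tv)\,dt$. By (E3) and Lemma \ref{ltrans},
\begin{equation}\label{off}
\|\{\Delta_j^v\Delta_{j+k}f\}_j\|\le C(v)(1+|k|)^n2^{-ks}\|f\|_{A_\cE}.
\end{equation}
Summing over $k$ gives $N_v^\cE(f)\le C(v)\|f\|_{A_\cE}$.

Conversely, for $c$ large, $\sum_{i=1}^n\sum_{|l|\le c}\widehat\varphi(2^{-l}\xi_i)\ge1$ on $\{1/2\le|\xi|\le2\}$. Let $\widehat\kappa$ be the quotient of $\widehat\varphi(|\xi|)$ by this sum, and $\kappa_j:=2^{jn}\kappa(2^j\cdot)$. For every $k_1\ge2$,
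\[
\Delta_jf=\sum_{i=1}^n\sum_{|l|\le c}\kappa_j*f_j^{i,l},\qquad\text{where}\quad
f_j^{i,l}:=\Delta^{e_i}_{j+l}\Big(f-\sum_{k>k_1}\Delta_{j+k}f\Big).
\]
The spectrum of $f_j^{i,l}$ lies in $\{|\xi|\le2^{j+k_1+1}\}$. By Lemma \ref{ltrans}, (E3) and \eqref{off},
\[
\|f\|_{A_\cE}\le Ck_1^n\Big[\sum_{i=1}^nN_{e_i}^\cE(f)+k_1^n2^{-k_1s}\|f\|_{A_\cE}\Big].
\]
For large $k_1$ the last term can be absorbed, which completes the proof of Theorem \ref{teq}.
\end{proof}

If $\cE$ is not zero, then (E1) through (E3) show that it is a norm. The span of the Meyer wavelets is dense in $A_\cE(\R^n)$, because $\sum_{|j|\le J}\Delta_jf\to f$ in this norm and the wavelet expansion of each $\Delta_jf$ converges in $\cS(\R^n)$. So, under (E4), these wavelets form an unconditional basis of $A_\cE(\R^n)$.

\begin{proposition}\label{pconv}
If $\cE$ is an invariant lattice of order $s$ with {\rm(E4)}, then $N^\cE$ is a line norm of order $s$ which satisfies {\rm(N4)} and {\rm(M$_\alpha$)} for every $\alpha>0$.
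\end{proposition}

\begin{proof}
Condition (N4) follows from Theorem \ref{teq}. For (N3), write $\lambda=2^{-k}\lambda'$ with $k\ge-1$ and $\lambda'\in(1/2,1]$. By (E3) and Lemma \ref{ltrans},
\[
N^\cE_\lambda(f)=\|S^k\{\Delta_j^{\lambda'}f\}\|\ls2^{-ks}\sum_{|l|\le2}\|\{\Delta_j^{\lambda'}\Delta_{j+l}f\}\|\ls\lambda^sN^\cE(f).
\]

Now take a multiplier as in (M$_\alpha$), with the supremum there at most $1$. By \eqref{samp},
\begin{equation}\label{disc}
\Delta_jm(D,\omega)f(x)=\sum_{\nu\in\Z}b_{j\nu}(\omega)\Delta_jf(x+2^{-j-1}\nu),\qquad\sum_\nu|b_{j\nu}|(1+|\nu|)^\alpha\ls1.
\end{equation}
Fix $l\ge0$ and consider the terms with $2^l\le1+|\nu|<2^{l+1}$. Split the $\nu$-th term into $\lceil2^{l(1+\alpha)}|b_{j\nu}|\rceil$ equal parts. For each $j$ and $\omega$, this gives a list of at most $C2^l$ terms, whose coefficients have modulus at most $2^{-l(1+\alpha)}$. Apply Lemma \ref{ltrans} to the first terms of all the lists, then to the second terms, and so on. The total is at most $C(l+1)2^{-l\alpha}N^\cE(f)$. Summing over $l$ proves (M$_\alpha$).
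\end{proof}

\subsection{Necessity of decoupling}

The following lemma deduces (E4) from an inequality for slowly varying functions. Let
\[
\Theta_j(x,y):=|e^{i2^jx}-1|+|e^{i2^jy}-1|.
\]

\begin{lemma}\label{lcrit}
Let $\cE$ be an invariant lattice and $C_0\ge1$. Suppose that, for every $J$, there is a positive integer $k_0\le C_0\log D_J$ such that
\begin{equation}\label{LS}
\|\{c_j\}_{j\in\Lambda}\|\le C_0\|\{\Theta_jc_j\}_{j\in\Lambda}\|
\end{equation}
whenever $\Lambda$ is $3$-separated, $\#\Lambda\le J$, and each $c_j\in\F^2(\Omega)$ has spectrum in $[-2^{j-k_0},2^{j-k_0}]^2$. Then $\cE$ satisfies {\rm(E4)}.
\end{lemma}

\begin{proof}
Fix an integer $b$ with $8\pi2^{-b}C_0\le1$. Let $r_j(x,y):=0$ if both $2^jx$ and $2^jy$ lie in $[0,2\pi2^{-b})$ modulo $2\pi$, and $r_j(x,y):=1$ otherwise. Then $\Theta_j\le(2C_0)^{-1}+4r_j$. Hence, for $c$ as in \eqref{LS},
\begin{equation}\label{LS2}
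\|c\|\le8C_0\|\{r_jc_j\}\|.
\end{equation}

Let $L\ge b+3$, and let $\Lambda$ be $L$-separated with $\#\Lambda\le J$. Let $Q:=[0,2\pi2^{L-\min\Lambda})^2$. The function $r_j$ depends on the binary digits of $x/2\pi$ and $y/2\pi$ in the places $j+1,\dots,j+b$. So, on $Q$, the $r_j$ with $j\in\Lambda$ are independent and $\mathbb P(r_j=0)=4^{-b}$. Every predictable sequence $c\ge0$ in the definition of $D(\Lambda,4^b)$ can thus be realized on $\R^2\times\Omega$, with the measure $|Q|^{-1}dx\,dy\,d\mu$, so that it vanishes outside $Q\times\Omega$. Then $c_j$ is constant on the squares of the grid with mesh $\ell_j:=2\pi2^{L-b-j}$.

Let $B_j$ and $B_j'$ be the unions of the concentric subsquares of side lengths $\ell_j/2$ and $\ell_j/4$, respectively. The function $\chi_{B_j'}$ depends on the digits in the three places following $j-L+b$. On $Q$, these functions are therefore independent of each other and of $r$. By \eqref{thin},
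\begin{equation}\label{core}
\|c\|\le16\|\{\chi_{B_j'}c_j\}\|.
\end{equation}

Take a nonnegative $\kappa\in\cS(\R^2)$ with integral $1$ and spectrum in $[-1,1]^2$. Let $T:=2\pi2^{L-b-k_0}$ and
\[
\kappa_j:=(T/\ell_j)^2\kappa(T\cdot/\ell_j),\qquad\widetilde c_j:=\kappa_j*(\chi_{B_j}c_j).
\]
Since $T/\ell_j=2^{j-k_0}$, inequality \eqref{LS2} applies to $\widetilde c$. Split $\kappa_j$ into its parts inside and outside $[-\ell_j/8,\ell_j/8]^2$. The inner part does not move $B_j$ across the grid lines, and it has integral at least $1/2$ when $T$ is large. The outer part is at most $CT^{-1}\ell_j^{-2}(1+|\cdot|/\ell_j)^{-3}$. Thus, for large $T$,
\[
\frac12\chi_{B_j'}c_j\le\widetilde c_j\le c_j+\frac CT\sum_{m\in\Z^2}(1+|m|)^{-3}c_j(\cdot+m\ell_j).
\]
Combining this with \eqref{core}, \eqref{LS2} and Lemma \ref{ltrans}, we obtain
\[
\|c\|\le32\|\widetilde c\|\le256C_0\big[\|\{r_jc_j\}\|+CT^{-1}D_J^2\|c\|\big].
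\]
We can choose $L\le C\log D_J$ so large that the last term is absorbed. Then $D(\Lambda,4^b)\le512C_0$, and Lemma \ref{lcyc} gives $D(\Lambda,2)\le C$.

Every subset of $\Z$ is a union of $L$ sets which are $L$-separated. By subadditivity,
\[
D_J\le CL\le C\log D_J.
\]
Since $D_J$ is finite, it is bounded independently of $J$. This completes the proof of Lemma \ref{lcrit}.
\end{proof}

\begin{theorem}\label{tpeetre}
An invariant lattice satisfies {\rm(E4)} if and only if, for some $a>0$,
\[
\|\{(\Delta_j^*f)_a\}\|\ls\|\{\Delta_jf\}\|\qquad\text{for all }\Omega\text{ and all }f\in\F(\Omega).
\]
In this case the inequality holds on $\F^n(\Omega)$ for all $n$ and all $a>n$.
\end{theorem}

\begin{proof}
In view of Theorem \ref{teq}, it remains to deduce (E4) from the inequality. Choose $l\ge2$ such that $\widehat\varphi=1$ on $[1-2^{1-l},1+2^{1-l}]$. Let $c$ be as in Lemma \ref{lcrit} with $k_0=2$. Regard $y$ as a parameter, and put
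\[
f:=\sum_{j\in\Lambda}c_je^{i2^{j+l}x}(1-e^{i2^jx}).
\]
Then $\Delta_{j+l}f$ is the $j$-th term of this sum. A smooth frequency cutoff of width $2^j$ extracts $c_je^{i2^{j+l}x}$ from it, so $|c_j|\ls(\Delta^*_{j+l}f)_a$. By the assumed inequality and (E3), \eqref{LS} holds, and Lemma \ref{lcrit} applies.
\end{proof}

\section{Characterization via restrictions to lines}\label{s4}

This section is devoted to the main result.

\begin{theorem}\label{main}
Let $s\in(0,\infty)$ and let $N$ be a line norm of order $s$. Then the following are equivalent:

{\rm(i)} $N$ satisfies {\rm(N4)}, and {\rm(M$_\alpha$)} for some $\alpha\ge0$ with $\min\{\alpha,1\}<s$;

{\rm(ii)} $N$ satisfies {\rm(N4)}, and {\rm(M$_\alpha$)} for every $\alpha>0$;

{\rm(iii)} $N\sim N^\cE$ for an invariant lattice $\cE$ of order $s$ which satisfies {\rm(E4)}.

\noindent The lattice $\cE$ is unique up to equivalence. In every dimension $n$, the seminorm $\sum_{i=1}^nN_{e_i}$ is then equivalent to each of the seminorms in Theorem {\rm\ref{teq}}.
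\end{theorem}

Proposition \ref{pconv} shows that (iii) implies (ii), and (ii) obviously implies (i). For the rest of this section we assume (i).

\subsection{The lattice of a line norm}

Let $P(t,\omega)$ be a finite sum of terms $b_\nu(\omega)e^{i\eta_\nu t}$, where $\eta_\nu\in\R$ and $\|b_\nu\|_*<\infty$. Let $[P]_R$ be the seminorm $N$ of $\rho(t/R)P(t,\omega)$ over $(\Omega,\mu/R)$, and let
\[
[P]:=\limsup_{R\to\infty}[P]_R.
\]
By (N3), $[P(\lambda\cdot)]_R\ls\lambda^s[P]_{\lambda R}$. Hence
\begin{equation}\label{scale}
[P(\lambda\cdot)]\ls\lambda^s[P]\qquad(0<\lambda\le2).
\end{equation}

\begin{lemma}\label{lmod}
Let $\{g_\nu\}$ be a finite family in $\F(\Omega)$ and $\eta_\nu\in\R$. Suppose that the joint law of $\{e^{i\eta_\nu y}g_\nu\}_\nu$ does not depend on $y\in\R$. Let
\[
f:=\sum_\nu g_\nu,\qquad f^\pm:=\sum_\nu e^{\pm i\eta_\nu x}g_\nu,\qquad P:=\sum_\nu g_\nu(x,\omega)e^{i\eta_\nu t},
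\]
where $P$ has the parameter $(x,\omega)\in\R\times\Omega$. Then, for either sign, each of the three numbers $N(f)$, $N(f^\pm)$ and $[P]$ is at most $C$ times the sum of the other two. The constant does not depend on the family or on the frequencies.
\end{lemma}

\begin{proof}
Consider
\[
G(x,y,\omega):=\rho(y/R)\sum_\nu g_\nu(x,\omega)e^{i\eta_\nu y}
\]
over $(\Omega,\mu/R)$. By definition, $N_{e_2}(G)=[P]_R$. Substitute $z=y/R$ and use the assumption for each fixed $y$. This shows that $N_{e_1}(G)=N(\rho\otimes f)$, and that $N_{e_1\pm e_2}(G)$ is the seminorm of $\rho(z\pm x/R)f^\pm(x,\omega)$. By (N2), the latter tends to $N(\rho\otimes f^\pm)$ as $R\to\infty$.

Each of the vectors $e_1$, $e_2$ and $e_1\pm e_2$ is a sum or a difference of the other two. The conclusion follows from (N4) and \eqref{window}.
\end{proof}

From now on, $\{\epsilon_j\}$ denotes independent variables which are uniformly distributed on the unit circle and independent of everything else. For a sequence $g$ with finitely many nonzero entries, define
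\begin{equation}\label{defE}
P_g(t):=\sum_j\epsilon_jg_j(\omega)e^{i2^jt}\qquad\text{and}\qquad\|g\|=\|g\|_\cE:=[P_g].
\end{equation}
If $g_j\in\F(\Omega)$ and $\xi\in\R$, let also
\[
\Phi_\xi(g):=N\Big(\sum_j\epsilon_je^{i\xi2^jx}g_j\Big).
\]
For such a sequence, $\|g\|$ is taken over $\R\times\Omega$. Notice that $\Phi_0(Sg)=\Phi_0(g)$.

\begin{lemma}\label{llat}
Formula \eqref{defE} defines an invariant lattice of order $s$. Moreover,
\begin{align}
&\Phi_\xi(g)\ls\Phi_0(g)+\|g\|\quad\text{and}\quad\Phi_0(g)\ls\Phi_\xi(g)+\|g\|&&(|\xi|\le5),\label{mod1}\\
&\|g\|\ls\Phi_\xi(g)+\Phi_0(g)&&(1/4\le|\xi|\le5).\label{mod2}
\end{align}
\end{lemma}

\begin{proof}
The seminorm $[P_g]_R$ depends only on the law of $\{|g_j|\}$. If $|g_j|\le|h_j|$ for all $j$, then $g$ is the mean of two sequences with the moduli $|h_j|$. This proves (E1). Condition (E3) is \eqref{scale} with $\lambda=2^{-k}$.

To obtain \eqref{mod1} and \eqref{mod2}, apply Lemma \ref{lmod} to the family $\{\epsilon_jg_j\}$ with $\eta_j=|\xi|2^j$. By \eqref{scale}, $[P_g(|\xi|\cdot)]\ls\|g\|$ for $0<|\xi|\le5$, and the reverse inequality holds if also $|\xi|\ge1/4$. Finally, \eqref{mod2} for $\rho\otimes g$, together with (N2), gives (E2) and hence the finiteness of \eqref{defE}.
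\end{proof}

\subsection{An upper estimate for finitely many scales}

We say that a sequence $g$ in $\F(\Omega)$ has \emph{band $\delta$} if each $g_j$ has spectrum in $[-\delta2^j,\delta2^j]$. The constants $D_J$ now refer to the lattice \eqref{defE}. They are not yet known to be bounded.

\begin{lemma}\label{lup}
There is a constant $A$ such that $\Phi_0(g)\ls D_J^A\|g\|$ for every sequence $g$ of band $1$ with at most $J$ nonzero entries.
\end{lemma}

\begin{proof}
Fix $j_0\in\Z$ and $\varepsilon>0$, and let
\[
\|g\|':=\|g\|+\varepsilon\sum_j2^{js}\|g_j\|_*.
\]
This seminorm satisfies (E1), (E3) and \eqref{trans}, with constants independent of $\varepsilon$. Let $K$ be the least constant such that $\Phi_0(g)\le K\|g\|'$ for all $\Omega$ and all $g$ as in the lemma which vanish for $j>j_0$. By \eqref{crude}, $K$ is finite. It suffices to prove $K\ls D_J^A$ uniformly in $j_0$ and $\varepsilon$.

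Let $k\ge1$, $\delta:=2^{-k}$ and $\delta_j:=\delta2^j$. If such a sequence $u$ has band $\delta$, then $S^ku$ has band $1$. Hence
\begin{equation}\label{gain}
\Phi_0(u)=\Phi_0(S^ku)\ls K2^{-ks}\|u\|'.
\end{equation}
Choose a real $\beta\in C_c^\infty((-1,1))$ with $\sum_{m\in\Z}\beta(\xi-m)^2=1$, and put
\[
g_j^m:=\beta(D/\delta_j)(e^{-im\delta_jx}g_j),\qquad\widetilde g_j^{\,m}:=\beta^2(D/\delta_j)(e^{-im\delta_jx}g_j).
\]
These sequences have band $\delta$, and they vanish unless $|m|\le2^k$. By Lemma \ref{ltrans},
\begin{equation}\label{piece}
\|g^m\|'+\|\widetilde g^{\,m}\|'\ls kD_J\|g\|'.
\end{equation}

\emph{Case 1: $\alpha\ge1$.} Here $s>1$. Since $g_j=\sum_me^{im\delta_jx}\widetilde g_j^{\,m}$, it follows from \eqref{mod1}, \eqref{gain} and \eqref{piece} that
\begin{equation}\label{case1}
\Phi_0(g)\le\sum_{|m|\le2^k}\Phi_{m\delta}(\widetilde g^{\,m})\ls2^kkD_J(1+K2^{-ks})\|g\|'.
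\end{equation}

\emph{Case 2: $\alpha<1$.} Here $s>\alpha$, and we shift the frequencies of all the pieces at once. Let $\theta_j$ be independent and uniform on $[0,2\pi)$, and put
\[
U_j:=\sum_me^{im\theta_j}g_j^m,\qquad V_j:=\sum_me^{im(\theta_j+\delta_jx)}g_j^m.
\]
Then $V_j=w_{\theta_j}(D/\delta_j)g_j$, where, by the Poisson summation formula,
\begin{equation}\label{pois}
w_\theta(\xi):=\sum_{m\in\Z}\beta(\xi-m)e^{im\theta}=\sum_{l\in\Z}\widehat\beta(\theta+2\pi l)e^{i(\theta+2\pi l)\xi}.
\end{equation}
The substitution $\theta_j\mapsto\theta_j+\delta_jx$ preserves the measure. So $U$ and $V$ have the same law as sequences of functions of $(x,\omega,\theta)$. By \eqref{pois}, $V_j$ is a rapidly convergent combination of the translates of $g_j$ by $(\theta_j+2\pi l)2^{k-j}$. Lemma \ref{ltrans} gives
\begin{equation}\label{UV}
\|U\|'=\|V\|'\ls kD_J\|g\|'.
\end{equation}
Apply Lemma \ref{lmod} to the family $\{\epsilon_je^{im\theta_j}g_j^m\}_{j,m}$ with the frequencies $(4+m\delta)2^j$. Its assumption holds because the factors $e^{i(4+m\delta)2^jy}$ only rotate $\epsilon_j$ and $\theta_j$. Using also \eqref{scale}, we obtain
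\begin{equation}\label{PhiV}
\Phi_4(V)\ls\Phi_0(U)+\sum_{|m|\le2^k}\|g^m\|.
\end{equation}

It remains to recover $g$ from $V$. The function $e^{i4\cdot2^jx}V_j$ has spectrum in $2^j[3,5]$. Take $\psi\in C_c^\infty((2.9,5.1))$ with $\psi=1$ on $[3,5]$, and let
\[
\widehat{k_j}(\xi):=\psi(\xi)\overline{w_{\theta_j}(2^k(\xi-4))}.
\]
By \eqref{pois}, $\int|k_j(x)|(1+|x|)^\alpha dx\ls2^{k\alpha}$. The corresponding multiplier maps $\sum_j\epsilon_je^{i4\cdot2^jx}V_j$ to
\[
\sum_j\epsilon_je^{i4\cdot2^jx}|w_{\theta_j}|^2(D/\delta_j)g_j.
\]
At each point, at most two consecutive terms of the first sum in \eqref{pois} are nonzero, so $|w_\theta|^2+|w_{\theta+\pi}|^2=2$. Adding $\pi$ to all $\theta_j$ does not change the law. Hence (M$_\alpha$) gives $\Phi_4(g)\ls2^{k\alpha}\Phi_4(V)$. Together with \eqref{mod1}, \eqref{PhiV}, \eqref{gain}, \eqref{UV} and \eqref{piece}, this yields
\begin{equation}\label{case2}
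\Phi_0(g)\ls2^{k\alpha}kD_J(2^k+K2^{-ks})\|g\|'.
\end{equation}

Let $\vartheta:=s-\min\{\alpha,1\}>0$. By \eqref{case1} and \eqref{case2}, in both cases,
\[
K\le CkD_J\big(2^{k(1+\alpha)}+2^{-k\vartheta}K\big).
\]
Take the least $k$ with $CkD_J2^{-k\vartheta}\le1/2$. Then $2^k\ls D_J^{2/\vartheta}$, and so $K\ls D_J^A$ for some $A$. This completes the proof of Lemma \ref{lup}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\varepsilon_0>0$ be a small constant, independent of $J$. By Lemma \ref{lup} and (E3), there is an integer $k$ with $2\le k\le C\log D_J$ such that
\begin{equation}\label{small}
\Phi_0(g)=\Phi_0(S^kg)\le\varepsilon_0\|g\|
\end{equation}
for all $g$ of band $2^{-k}$ with at most $J$ nonzero entries. If $\varepsilon_0$ is small enough, then \eqref{mod1} and \eqref{mod2} show that, for the same $g$,
\begin{equation}\label{narrow}
\Phi_\xi(g)\sim\|g\|\qquad(1/4\le|\xi|\le5).
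\end{equation}
The point is that $D_J$ affects only the band, and not the constants in \eqref{narrow}.

\begin{lemma}\label{ldec}
The lattice \eqref{defE} satisfies {\rm(E4)}.
\end{lemma}

\begin{proof}
We verify the assumption of Lemma \ref{lcrit} with $k_0=k+1$. Let $c$ be as there, and put
\[
G(x,y):=\sum_{j\in\Lambda}\epsilon_jc_j(x,y)(e^{i2^jx}-1)(e^{i2^jy}-1).
\]
The last two factors form a periodic substitute for $xy$, which vanishes on both axes but not on the diagonal; compare \cite{dlm}.

With $y$ as a parameter, the sequence $c_j':=c_j(e^{i2^jy}-1)$ has band $2^{-k}$. By \eqref{small} and \eqref{narrow},
\[
N_{e_1}(G)\le\Phi_1(c')+\Phi_0(c')\ls\|c'\|\le\|\{\Theta_jc_j\}\|.
\]
The same bound holds for $N_{e_2}(G)$, and hence, by (N4), for $N_{e_1+e_2}(G)$.

On the other hand, let $u_j(t,y):=c_j(t,y+t)$. This sequence has band $2^{-k}$ in $t$, and $\|u\|=\|c\|$. We have
\[
G(t,y+t)-\sum_{j\in\Lambda}\epsilon_ju_j=\sum_{j\in\Lambda}\epsilon_ju_j\Big[e^{i2^jy}e^{i2^{j+1}t}-(1+e^{i2^jy})e^{i2^jt}\Big].
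\]
The spectra of the terms on the right lie in $2^j[7/4,9/4]$ and $2^j[3/4,5/4]$. Take $\psi\in C_c^\infty((3/2,5/2))$ with $\psi=1$ on $[7/4,9/4]$. Since $\Lambda$ is $3$-separated, the multiplier $\sum_{j\in\Lambda}\psi(2^{-j}\xi)$ keeps the terms of the first kind and annihilates the others. By \eqref{narrow}, (M$_\alpha$) and \eqref{small},
\[
\|c\|\ls\Phi_2(\{e^{i2^jy}u_j\})\ls N_{e_1+e_2}(G)+\Phi_0(u)\ls\|\{\Theta_jc_j\}\|+\varepsilon_0\|c\|.
\]
The constants here do not depend on $\varepsilon_0$. For small $\varepsilon_0$ we obtain \eqref{LS}, which completes the proof of Lemma \ref{ldec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{ldec}, the bound in Lemma \ref{lup} and the integer $k$ in \eqref{narrow} can now be taken independent of $J$. Let $f\in\F(\Omega)$ and let $I\subset\Z$ be finite.

Suppose first that $I$ is $3$-separated. Then a multiplier as in (M$_\alpha$) takes $\sum_{j\in I}\epsilon_j\Delta_jf$ to $\sum_{j\in I}\Delta_jf$. The sequence $S^{-1}\{\Delta_jf\}_{j\in I}$ has band $1$. By Lemma \ref{lup} and (E3),
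\[
N\Big(\sum_{j\in I}\Delta_jf\Big)\ls\Phi_0(\{\Delta_jf\}_{j\in I})\ls N^\cE(f).
\]
By \eqref{crude} and (N2), $N(f-\sum_{|j|\le J}\Delta_jf)\to0$ as $J\to\infty$. Splitting the indices modulo $3$, we conclude that $N(f)\ls N^\cE(f)$.

For the reverse inequality, let $I$ be any finite set, $\delta:=2^{-k}$, and $\beta$ as in the proof of Lemma \ref{lup}. Write $\Delta_jf=\sum_mf_j^m$, where
\[
f_j^m:=\beta^2(2^{k-j}D-m)\Delta_jf.
\]
Only the finitely many $m$ with $1/4\le|m\delta|\le5$ occur. The sequence $g:=\{e^{-im\delta2^jx}f_j^m\}_{j\in I}$ has band $\delta$. By \eqref{narrow} and (M$_\alpha$),
\[
\|\{f_j^m\}_{j\in I}\|=\|g\|\ls\Phi_{m\delta}(g)=N\Big(\sum_{j\in I}\epsilon_jf_j^m\Big)\ls N(f).
\]
Summing over $m$ gives $N^\cE(f)\ls N(f)$. Thus (iii) holds.

Finally, suppose that $N\sim N^{\cE'}$ for some invariant lattice $\cE'$, and let $g$ have finitely many nonzero entries. Since $\rho$ has compact spectrum, $\Delta_j$ extracts exactly the $j$-th term of $\rho(t/R)P_g(t)$ when $R$ is large. Therefore
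\begin{equation}\label{uniq}
[P_g]_R\sim\|\rho\otimes g\|_{\cE'}\sim\|g\|_{\cE'}\qquad\text{for all large }R.
\end{equation}
So $\cE'$ is equivalent to \eqref{defE}. The last assertion follows from Theorem \ref{teq}, and the proof of Theorem \ref{main} is complete.
\end{proof}

\section{Applications and examples}\label{s5}

\subsection{Spaces of Besov type}

We say that an invariant lattice is of \emph{Besov type} if $\|g\|\sim\|g^\sharp\|$, where $g_j^\sharp(z,\omega):=\chi_{[j,j+1)}(z)g_j(\omega)$. This means that, up to equivalence, $\|g\|$ depends only on the separate laws of the $g_j$. Such a lattice satisfies (E4), because $c_jr_j$ and $c_j(1-r_j)$ have the same law when $q=2$. These lattices correspond to the endpoint $\alpha=0$.

\begin{corollary}\label{cbes}
A line norm satisfies {\rm(N4)} and {\rm(M$_0$)} if and only if it is equivalent to $N^\cE$ with $\cE$ of Besov type.
\end{corollary}

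\begin{proof}
Assume (N4) and (M$_0$), and let $\cE$ be given by Theorem \ref{main}. The multipliers $\sum_j\widehat\varphi(2^{-j}\xi)e^{\pm iRj\xi}$, summed over the support of $g$, are bounded uniformly in $R$. Applying them to $\rho(t/R)P_g(t)$ and arguing as for \eqref{uniq}, we find that $\|g\|\sim\|\{\rho(z-j)g_j\}\|$. Cutting $\rho$ into unit intervals shows that this is equivalent to $\|g^\sharp\|$.

Conversely, if $\cE$ is of Besov type, then $\|\tau_hg\|\sim\|g\|$ for every $h$. In \eqref{disc} with $\alpha=0$, keep the terms with $|\nu|\le M$ and split each of them into $\lceil M|b_{j\nu}|\rceil$ equal parts. This gives lists of at most $CM$ terms with coefficients of modulus at most $1/M$. Letting $M\to\infty$ proves (M$_0$). Condition (N4) holds by Proposition \ref{pconv}.
\end{proof}

\subsection{The Fubini property}

Let $p\in[1,\infty]$ and $s\in(0,\infty)$. Let $\|\cdot\|_Z$ be a nonzero, continuous and translation invariant seminorm on $\cS(\R)$ such that
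\begin{equation}\label{hom}
\|f(\lambda\cdot)\|_Z\sim\lambda^{s-1/p}\|f\|_Z\qquad\text{uniformly in }\lambda>0.
\end{equation}
For $f\in\cS(\R^n)$, define $\|f\|_{Z(\R^n)}$ by the right-hand side of \eqref{fub}. We say that $Z$ has the \emph{Fubini property} if, for some $n\ge2$, every rotation is bounded with respect to this seminorm. Thus we only ask that the space does not depend on the choice of orthogonal axes. Condition (M$_\alpha$) for $Z$ refers to multipliers without a parameter.

Let $E$ be a shift invariant lattice norm on the finitely supported scalar sequences on $\Z$. Denote by $L^p(E_s)$ the invariant lattice with the norm $\|\,\|\{2^{js}g_j\}\|_E\|_{L^p}$. For $E=\ell^q$ and $p<\infty$, it gives the norm of $\dot F^s_{p,q}$.

\begin{theorem}\label{tfub}
Let $Z$ be as above and satisfy {\rm(M$_\alpha$)} for some $\alpha$ with $\min\{\alpha,1\}<s$. Then $Z$ has the Fubini property if and only if there is a shift invariant lattice norm $E$ such that $L^p(E_s)$ satisfies {\rm(E4)} and
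\begin{equation}\label{TL}
\|f\|_Z\sim\Big\|\,\big\|\{2^{js}\Delta_jf\}_{j\in\Z}\big\|_E\Big\|_{L^p}.
\end{equation}
In this case, \eqref{TL} also holds for $Z(\R^n)$, for every $n$.
\end{theorem}

\begin{proof}
Let $N(f):=\|\,\|f(\cdot,\omega)\|_Z\|_{L^p(\Omega)}$, so that $\|f\|_{Z(\R^n)}=\sum_iN_{e_i}(f)$. If \eqref{TL} holds, then $N\sim N^{L^p(E_s)}$. Theorem \ref{teq} then gives the last assertion, and hence the Fubini property.

Conversely, assume the Fubini property. Clearly $N$ satisfies (N1) and (M$_\alpha$), and $N_{\lambda v}\sim\lambda^sN_v$ by \eqref{hom}. Let $G\in\cS(\R^2)$. Apply the rotations by $\pm\pi/4$ in the $(x_1,x_2)$-plane to $G(x_1,x_2)\prod_{i\ge3}\rho(x_i/R)$, and divide by $R^{(n-2)/p}$. The terms $N_{e_i}$ with $i\ge3$ then contribute $O(R^{-s})$. Letting $R\to\infty$, we obtain $N_{e_1\pm e_2}(G)\ls N_{e_1}(G)+N_{e_2}(G)$. Taking $L^p(\Omega)$ norms gives (N4).

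Next, apply (N4) to $f(x)\rho(y)$, writing $e_1=(e_1+e_2)-e_2$. By the continuity of $\|\cdot\|_Z$,
\[
\|f\|_Z\ls\|f\|_{L^p}+\big\|\,\|f(x+\cdot)\rho\|_Z\big\|_{L^p(dx)}\ls\sum_{l\le l_0}\|f^{(l)}\|_{L^p}.
\]
This gives (N2), so Theorem \ref{main} applies and yields a lattice $\cE$.

For a scalar sequence $b$, let $\|b\|_0$ be its norm in $\cE$ over a point of mass one. By the form of $N$, we have $[P_g]_R=\|\,[P_{g(\omega)}]_R\|_{L^p(\Omega)}$. If $g$ takes finitely many values, \eqref{uniq} therefore gives
\[
\|g\|_\cE\sim\big\|\,\|g(\omega)\|_0\big\|_{L^p(\Omega)}.
\]
By density with respect to $\|\cdot\|_*$, this holds for all $g$. By \eqref{hom}, $\|S^kb\|_0\sim2^{-ks}\|b\|_0$ uniformly in $k\in\Z$. Hence $\|b\|_E:=\sup_k\|\{2^{-js}b_{j+k}\}_j\|_0$ is a shift invariant lattice norm, and $\cE$ is equivalent to $L^p(E_s)$. This completes the proof of Theorem \ref{tfub}.
\end{proof}

\begin{corollary}\label{cexact}
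Let $Z$ be as in Theorem {\rm\ref{tfub}} and have the Fubini property.

{\rm(i)} If $p=\infty$, then $\|\cdot\|_Z$ is equivalent to the H\"older-Zygmund seminorm of $\dot B^s_{\infty,\infty}$.

{\rm(ii)} If $Z$ satisfies {\rm(M$_0$)}, then $\|\cdot\|_Z$ is equivalent to the Sobolev-Slobodeckij seminorm of $\dot B^s_{p,p}$.

{\rm(iii)} Let $p<\infty$ and $q\in[1,\infty]$. Then $\|\cdot\|_Z$ is equivalent to the seminorm of $\dot F^s_{p,q}$ if and only if, for all finite sequences $b$,
\[
\limsup_{R\to\infty}R^{-1/p}\Big\|\rho(\cdot/R)\sum_j2^{-js}b_je^{i2^j\cdot}\Big\|_Z\sim\|b\|_{\ell^q}.
\]
\end{corollary}

\begin{proof}
For (i), apply (E4) to $c_j:=2^{-js}b_j\prod_{i<j}(1-r_i)$. With positive probability all the $r_i$ vanish, while at each point at most one $c_jr_j$ is nonzero. Thus $\|b\|_E\ls\|b\|_{\ell^\infty}$, and the reverse inequality is clear. For (ii), use Corollary \ref{cbes}: the norm of $g^\sharp$ in $L^p(E_s)$ is a constant multiple of the $\ell^p$ norm of $\{2^{js}\|g_j\|_{L^p}\}$. For (iii), observe that, by \eqref{TL}, the left-hand side is equivalent to $\|b\|_E$.
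\end{proof}

\subsection{UMD spaces}

For UMD spaces, the hypotheses need not refer to Fourier analysis at all.

\begin{corollary}\label{cumd}
Let $\|\cdot\|_Z$ be a continuous, translation invariant norm on $\cS(\R)$ with \eqref{hom}, whose completion $Y$ is a UMD space. If $Z$ has the Fubini property, then it is of the form \eqref{TL}.
\end{corollary}

\begin{proof}
For finite sequences of $Y$-valued functions, let $\|g\|:=\mathbb E\|\sum_j\epsilon_jg_j\|_{L^2(\R;Y)}$. Bourgain \cite{b} proved two facts for UMD spaces. First, $\|F\|_{L^2(\R;Y)}\sim\sup_I\|\{\Delta_jF\}_{j\in I}\|$, where $I$ runs over the finite sets. Second, $\|\tau_hg\|\ls\log(2+M)\|g\|$ whenever $g_j$ has spectrum in $[-1/\ell_j,1/\ell_j]$ and $|h_j|\le M$; see also \cite[Theorem 5.1]{hy}.

Use these facts in the argument following \eqref{disc}, with the contraction principle in place of (E1). It shows that the multipliers in (M$_\alpha$) have the required bound on $L^2(\R;Y)$, for every $\alpha>0$. Their kernels are integrable, and the translations form a strongly continuous isometric group on $Y$. By the transference principle \cite{cw}, the same bound holds on $Y$. So Theorem \ref{tfub} applies.
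\end{proof}

\subsection{Examples}

\begin{example}
Let $q\in[1,\infty]$. For every rearrangement invariant Banach function space $\cL$, the norm $\|\{2^{js}\|g_j\|_\cL\}\|_{\ell^q}$ defines a lattice of Besov type. For $p\in[1,\infty)$, the lattice $L^p(\ell^q_s)$ satisfies (E4). Indeed, $\{|c_j|r_j\}$ and $\{|c_j|(1-r_j)\}$ are tangent sequences, and the moments of the sums and of the maxima of nonnegative tangent sequences are comparable \cite{hi}; see \cite{hm} for Orlicz norms. Conditions (E1) through (E4) are preserved under finite intersections, with the smallest of the orders.
\end{example}

\begin{example}
Neither hypothesis in Theorem \ref{main}(i) can be omitted.

(i) The Lipschitz seminorm $N(f)=\|\partial_xf\|_{L^\infty}$ is a line norm of order $1$ with (N4). Its lattice \eqref{defE} is $L^\infty(\ell^1_1)$, which fails (E4) by the proof of Corollary \ref{cexact}(i). By \eqref{uniq}, assertion (iii) of Theorem \ref{main} fails.

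(ii) For $Z=\dot B^s_{p,q}(\R)$, the seminorm $\|\,\|f(\cdot,\omega)\|_Z\|_{L^p(\Omega)}$ is a line norm with (M$_0$). If $p\ne q$, it fails (N4) by Corollary \ref{cexact}(ii). In this way, Triebel's result on Besov spaces \cite[Theorem 4.4]{t}, in its homogeneous form and for $p,q\ge1$, is a special case of Theorem \ref{tfub}.
\end{example}

\begin{thebibliography}{99}

\bibitem{b} J. Bourgain, Vector-valued singular integrals and the $H^1$-BMO duality, in: Probability Theory and Harmonic Analysis, Dekker, New York, 1986, 1--19.

\bibitem{cw} R. R. Coifman and G. Weiss, Transference Methods in Analysis, CBMS Regional Conf. Ser. in Math. 31, Amer. Math. Soc., Providence, 1977.

\bibitem{dlm} K. de Leeuw and H. Mirkil, A priori estimates for differential operators in $L_\infty$ norm, Illinois J. Math. 8 (1964), 112--124.

\bibitem{f} T. Figiel, On equivalence of some bases to the Haar system in spaces of vector-valued functions, Bull. Polish Acad. Sci. Math. 36 (1988), 119--131.

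\bibitem{fj} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{hn} L. I. Hedberg and Y. Netrusov, An axiomatic approach to function spaces, spectral synthesis, and Luzin approximation, Mem. Amer. Math. Soc. 188 (2007), no. 882.

\bibitem{hi} P. Hitczenko, Comparison of moments for tangent sequences of random variables, Probab. Theory Related Fields 78 (1988), 223--230.

\bibitem{hm} P. Hitczenko and S. J. Montgomery-Smith, Tangent sequences in Orlicz and rearrangement invariant spaces, arXiv:math/9406213.

\bibitem{ho} M. Hovemann, Truncation in Besov-Morrey and Triebel-Lizorkin-Morrey spaces, arXiv:2010.09339.

\bibitem{hy} T. P. Hyt\"onen, Foundations of vector-valued singular integrals revisited---with random dyadic cubes, arXiv:1110.5826.

\bibitem{k} G. A. Kaljabin, Descriptions of functions in classes of Besov-Lizorkin-Triebel type, Trudy Mat. Inst. Steklov. 156 (1980), 82--109.

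\bibitem{kw} C. Kriegler and L. Weis, Paley-Littlewood decomposition for sectorial operators and interpolation spaces, Math. Nachr. 289 (2016), 1488--1525.

\bibitem{lsuyy} Y. Liang, Y. Sawano, T. Ullrich, D. Yang and W. Yuan, A new framework for generalized Besov-type and Triebel-Lizorkin-type spaces, Dissertationes Math. 489 (2013), 1--114.

\bibitem{li} N. Lindemulder, An intersection representation for a class of anisotropic vector-valued function spaces, arXiv:1903.02980.

\bibitem{p} J. Peetre, On spaces of Triebel-Lizorkin type, Ark. Mat. 13 (1975), 123--130.

\bibitem{ru} H. Rauhut and T. Ullrich, Generalized coorbit space theory and inhomogeneous function spaces of Besov-Lizorkin-Triebel type, J. Funct. Anal. 260 (2011), 3299--3362.

\bibitem{s67} R. S. Strichartz, Multipliers on fractional Sobolev spaces, J. Math. Mech. 16 (1967), 1031--1060.

\bibitem{s68} R. S. Strichartz, Fubini-type theorems, Ann. Scuola Norm. Sup. Pisa (3) 22 (1968), 399--408.

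\bibitem{t} H. Triebel, The Structure of Functions, Birkh\"auser, Basel, 2001.

\bibitem{z} J. Zinn, Comparison of martingale difference sequences, in: Probability in Banach Spaces V, Lecture Notes in Math. 1153, Springer, Berlin, 1985, 453--457.

\end{thebibliography}

\end{document}
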